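\documentclass[aps,pre,onecolumn]{revtex4-2}

\usepackage{amsmath}
\usepackage{amsfonts}

\begin{document}

\title{First-Passage Times and the Optimal Exponent for the Space-Fractional Spectral Fokker-Planck Equation with Arbitrary Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the first-passage time (FPT) to an absorbing boundary for the space-fractional spectral Fokker-Planck equation of order $\alpha$ with a general potential $V$.
Without a potential, the FPT density is known to decay as $t^{-1-1/(2\alpha)}$, and the mean FPT can have a minimum in $\alpha$.
We find the exact asymptotic density whenever $e^{\beta V}$ is regularly varying, with any index $b$. The decay exponent is then $1+|1+b|/(2\alpha)$.
For every smooth potential, we give an explicit integral that determines the mean FPT to within a factor of $1.45$ and decides whether it is finite.
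We then prove that the logarithm of the mean FPT is concave in $\alpha$ up to one point and convex after it, whatever the potential.
The optimal exponent is therefore unique, except possibly at one threshold, and it cannot increase with the initial distance from the boundary.
It emerges continuously at the threshold if the logarithm of the ordinary FPT has variance at least $\pi^2/6$, and with a jump otherwise.
\end{abstract}

\maketitle

\section{Introduction}
The rate of a diffusion-limited reaction and the success of a search are both set by the time that a random walker needs to reach a target, its first-passage time (FPT) \cite{Redner}.
For superdiffusive walkers, a recurring question is which jump exponent makes the search fastest.
For L\'evy flights the answer depends on the distance to the target and on any external drift \cite{Palyulin}, and the optimum can switch abruptly as the parameters vary \cite{Kusmierz,Dipierro}.
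These findings concern particular settings, usually ones where the efficiency has an explicit formula.

The compounded random walk \cite{Compound} is a model of superdiffusion in which the walker feels forces and boundaries along the whole of each jump.
Its diffusion limit is the space-fractional spectral Fokker-Planck equation
\begin{equation}\label{FP}
\frac{\partial\rho}{\partial t}=-D_\alpha(-\mathcal L)^\alpha\rho,
\qquad
\mathcal L\rho=\frac{\partial}{\partial x}\left(\frac{\partial\rho}{\partial x}+\beta V'(x)\rho\right),
\end{equation}
where $0<\alpha\le1$, $V$ is the potential and $\beta$ is the inverse temperature.
Angstmann, Han, Henry and Huang \cite{Source} solved the FPT problem for \eqref{FP} with $V=0$.
On the half-line, they showed that the FPT density decays as $t^{-1-1/(2\alpha)}$ and that the mean is finite exactly when $\alpha<1/2$.
They also observed that a nontrivial $\alpha$ minimizes the mean if the walker starts close to the boundary.
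Their calculation uses the sine eigenfunctions of the free problem, so it does not extend directly to the forces that the model was built to describe.

In probability theory, \eqref{FP} describes a subordinate killed diffusion \cite{SongVondracek}, and its FPT is called a passage time of the second kind \cite{Hurd}.
Capitanelli and D'Ovidio \cite{Capitanelli} expressed its mean through a fractional moment of the FPT of ordinary diffusion.
For ordinary diffusion in one dimension, there are tail asymptotics \cite{Hamana,Kasahara}, criteria for finite moments \cite{Loecherbach}, and a factorization of the FPT due to Yamazato \cite{Yamazato}.
Jedidi and Simon \cite{Jedidi} combined this factorization with a count of sign changes to prove that the FPT density is bell-shaped.
To our knowledge, none of these works determines how the mean FPT for \eqref{FP} depends on $\alpha$ in a general potential.

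In this paper, we determine that dependence.
Our main result, \eqref{main}, implies that the mean FPT has at most one local minimum with $\alpha>0$, however many wells and barriers the potential has.
We also obtain the two-sided estimate \eqref{bounds} for the mean, with constants independent of the potential, and the asymptotic density \eqref{tail} for potentials of at most logarithmic type.
We first relate \eqref{FP} to ordinary diffusion, then treat the density, the mean and the optimal exponent in turn, and finish with examples.

\section{Model Framework}
We take the continuum equation \eqref{FP} as our starting point.
The particle starts at $x_0>0$ and is absorbed at $x=0$.
The domain is either the half-line, written $L=\infty$, or $[0,L]$ with a reflecting wall at $L$.
We write $U=\beta V$, assume that $U$ is continuously differentiable on the closed domain, and define
\begin{equation}
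s(x)=\int_0^x e^{U(y)}\,dy,\qquad m(x)=\int_0^x e^{-U(y)}\,dy.
\end{equation}
Ordinary diffusion, $\alpha=1$ with $D_1=1$, has the backward operator $\mathcal L^*=\partial_x^2-U'\partial_x$.
Let $\tau$ be the time at which it reaches $0$, with $\tau=\infty$ if it never does, and let $\tau_y$ be the time at which it reaches $y$.
Absorption is certain if and only if $L<\infty$ or $s(\infty)=\infty$.
By Feller's test, none of the diffusions considered below reaches infinity in finite time.

Let $S$ be an independent positive stable variable, for which
\begin{equation}\label{stable}
\langle e^{-\lambda S}\rangle=e^{-\lambda^\alpha},\qquad
\langle S^{-p}\rangle=\frac{\Gamma(1+p/\alpha)}{\Gamma(1+p)},\quad p\ge0.
\end{equation}
By the spectral theorem, $e^{-tD_\alpha(-\mathcal L)^\alpha}$ is the average of $e^{(D_\alpha t)^{1/\alpha}S\mathcal L}$ over $S$.
The FPT $T$ for \eqref{FP} thus has the survival function
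\begin{equation}\label{survival}
\Psi(t)=P\left\{\tau>(D_\alpha t)^{1/\alpha}S\right\},
\end{equation}
and the probability density function (PDF) $\psi=-\Psi'$.
Equivalently, $T$ is distributed as $(\tau/S)^\alpha/D_\alpha$, so that for $\nu>0$
\begin{equation}\label{moments}
\langle T^\nu\rangle=\frac{\Gamma(1+\nu)}{D_\alpha^\nu}M(\nu\alpha),\qquad
M(a)=\frac{\langle\tau^a\rangle}{\Gamma(1+a)}.
\end{equation}
The case $\nu=1$ is the formula of \cite{Capitanelli}.

We will use the following classical facts \cite{ItoMcKean,Kent}.
Let $h_\lambda$ solve $\mathcal L^*h_\lambda=\lambda h_\lambda$ with $h_\lambda(0)=0$ and $h_\lambda'(0)=s'(0)$. Then
\begin{equation}\label{product}
\Phi_\lambda(y):=\frac{h_\lambda(y)}{s(y)}=\prod_{n\ge1}\left(1+\frac{\lambda}{\lambda_n(y)}\right),
\end{equation}
where $\lambda_n(y)>0$ are the Dirichlet eigenvalues of $-\mathcal L^*$ on $(0,y)$.
For $y\ge x_0$,
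\begin{equation}\label{upward}
P\{\tau_y<\tau\}=\frac{s(x_0)}{s(y)},\qquad
\langle e^{-\lambda\tau_y}\,|\,\tau_y<\tau\rangle=\frac{\Phi_\lambda(x_0)}{\Phi_\lambda(y)}.
\end{equation}
When absorption is certain, Yamazato's factorization (Theorem 1 of \cite{Yamazato}, see also \cite{Jedidi}) states that
\begin{equation}\label{factor}
\tau\overset{d}{=}\tau^{(0)}+\sum_{n\ge1}\frac{E_n}{\lambda_n(x_0)}.
\end{equation}
Here all the terms are independent, the $E_n$ are unit exponential variables, and $\tau^{(0)}$ has a completely monotone PDF $f_0$.

The framework also covers a spherical target of radius $\varrho$ in $d$ dimensions with a radial potential.
In that case $x$ is the distance from the surface of the target and $U(x)=\beta V(\varrho+x)-(d-1)\ln(1+x/\varrho)$.

\section{Superdiffusion in a logarithmic potential}
We begin with the long-time PDF for $L=\infty$ and $0<\alpha<1$.
In this section we assume that $e^U$ is regularly varying with an arbitrary real index $b$, that is, $U(cx)-U(x)\to b\ln c$ as $x\to\infty$ for each $c>0$.
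This holds, for example, if $xU'(x)\to b$.
Absorption need not be certain. We set
\begin{equation}
\theta=\frac{|1+b|}{2},\qquad q(y)=\frac{s(x_0)s'(y)}{s(y)^2}.
\end{equation}
By \eqref{upward}, $q$ is the PDF on $y>x_0$ of the farthest point reached before absorption.
Karamata's theorem \cite{BGT} shows that $s$ is regularly varying with index $\max(1+b,0)$.
Hence $q$ is regularly varying with index $-1-2\theta$ for every $b$.

We condition on the farthest point, as in the path decomposition of Williams \cite{Williams}.
As a function of $x_0$, the quantity $\langle e^{-\lambda\tau};\tau<\tau_y\rangle$ solves $\mathcal L^*u=\lambda u$ with the values $1$ at $0$ and $0$ at $y$.
Reduction of order shows that it equals $h_\lambda(x_0)\int_{x_0}^y s'h_\lambda^{-2}$.
Letting $y\to\infty$ gives
\begin{equation}\label{mixture}
\langle e^{-\lambda\tau}\rangle=\int_{x_0}^\infty q(y)\,\frac{\Phi_\lambda(x_0)}{\Phi_\lambda(y)^2}\,dy.
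\end{equation}
By \eqref{product} and \eqref{upward}, $\Phi_\lambda(x_0)/\Phi_\lambda(y)^2$ is the Laplace transform of a positive variable, which we write as $y^2Z_y$.

Next, we find the limit of $Z_y$.
Substituting $h_\lambda=s\Phi_\lambda$ into its differential equation gives $(\Phi_\lambda'/q)'=\lambda\Phi_\lambda/q$.
Therefore $\Phi_\lambda(y)=\sum_nA_n(y)\lambda^n$, with $A_0=1$ and
\begin{equation}
A_{n+1}(y)=\int_0^yq(z)\int_0^z\frac{A_n(v)}{q(v)}\,dv\,dz.
\end{equation}
Two applications of Karamata's theorem give, by induction,
\begin{equation}
A_{n+1}(y)\sim\frac{y^2A_n(y)}{4(n+1)(n+1+\theta)},\qquad y\to\infty.
\end{equation}
The product \eqref{product} implies $A_n\le A_1^n/n!$, so we may take the limit term by term:
\begin{equation}
\Phi_{\lambda/y^2}(y)\to H(\lambda)=\Gamma(1+\theta)(\lambda/4)^{-\theta/2}I_\theta(\sqrt\lambda),
\end{equation}
where $I_\theta$ is a modified Bessel function.
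Since $\Phi_{\lambda/y^2}(x_0)\to1$, the variable $Z_y$ converges in distribution to a variable $Z$ with $\langle e^{-\lambda Z}\rangle=H(\lambda)^{-2}$.

We also need uniform bounds.
For $y\ge x_0$, the ratio $A_1(y)/y^2$ lies between two positive constants.
The variable $Z_y$ is stochastically smaller than the one with transform $\Phi_{\lambda/y^2}(y)^{-2}$, which is a sum of exponentials with total mean $2A_1/y^2$.
Minkowski's inequality then gives $\langle Z_y^n\rangle\le n!\,(2A_1/y^2)^n$.
Moreover, $\langle e^{-\lambda Z_y}\rangle\le(1+\lambda A_1/y^2)^{-1}$, and we may integrate this against $\lambda^{\alpha-1}$.
Thus $\langle Z_y^{-\alpha}\rangle$ and each $\langle Z_y^n\rangle$ are bounded uniformly in $y\ge x_0$.

Let $p_\alpha$ be the PDF of $S$ and put $k(z)=zp_\alpha(z)$.
This function is continuous and satisfies $k(z)\le C_n\min(z^n,z^{-\alpha})$ for every $n$ \cite{Zolotarev}.
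Differentiating \eqref{survival} gives $\alpha t\psi(t)=\langle k(\tau/r^2);\tau<\infty\rangle$, where $r=(D_\alpha t)^{1/(2\alpha)}$.
Using \eqref{mixture} with $y=rv$, we obtain
\begin{equation}\label{scaled}
\frac{\alpha t\psi(t)}{rq(r)}=\int_{x_0/r}^\infty\frac{q(rv)}{q(r)}\,\langle k(v^2Z_{rv})\rangle\,dv.
\end{equation}
By Potter's bounds \cite{BGT} and the moment bounds above, the integrand is at most
\begin{equation*}
Cv^{-1-2\theta}\max(v^\alpha,v^{-\alpha})\min(v^{2n},v^{-2\alpha}),
\end{equation*}
which is integrable for $n>\theta+1$.
By dominated convergence, \eqref{scaled} tends to
\begin{equation}\label{limit}
\int_0^\infty v^{-1-2\theta}\langle k(v^2Z)\rangle\,dv=\tfrac12\langle Z^\theta\rangle\langle S^{-\theta}\rangle.
\end{equation}

It remains to find $\langle Z^\theta\rangle$ for $\theta>0$.
Let $Y$ be independent of $Z$, with $P\{Y>y\}=y^{-2\theta}$ for $y\ge1$.
The Wronskian identity $(K_\theta/I_\theta)'(z)=-1/[zI_\theta(z)^2]$ gives
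\begin{equation}
\langle e^{-\lambda Y^2Z}\rangle=\int_1^\infty\frac{2\theta y^{-1-2\theta}}{H(\lambda y^2)^2}\,dy
=\frac{2(\lambda/4)^{\theta/2}K_\theta(\sqrt\lambda)}{\Gamma(\theta)}\,\frac1{H(\lambda)}.
\end{equation}
The first factor on the right is the transform of $1/(4\mathcal G)$, where $\mathcal G$ is a gamma variable of shape $\theta$.
The second is the transform of a variable with all moments finite.
Hence $P\{Y^2Z>t\}\sim(4t)^{-\theta}/\Gamma(1+\theta)$.
The same probability equals $\langle\min(1,Z^\theta t^{-\theta})\rangle\sim\langle Z^\theta\rangle t^{-\theta}$.
It follows that $\langle Z^\theta\rangle=4^{-\theta}/\Gamma(1+\theta)$, which also holds for $\theta=0$.
Combining this with \eqref{stable} and \eqref{limit}, we arrive at
\begin{equation}\label{tail}
\psi(t)\sim\frac{\Gamma(1+\theta/\alpha)}{4^\theta\,\Gamma(1+\theta)^2}\,\frac{rq(r)}{2\alpha t},
\qquad r=(D_\alpha t)^{1/(2\alpha)},\quad t\to\infty.
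\end{equation}

The PDF therefore decays as $t^{-1-|1+b|/(2\alpha)}$, up to a slowly varying factor that \eqref{tail} gives explicitly.
For $V=0$ we have $\theta=1/2$ and $rq(r)=x_0/r$, which reproduces both the exponent and the amplitude in \cite{Source}.
For a spherical target with $V=0$ we have $\theta=|d-2|/2$, and in two dimensions $\psi(t)\sim2\alpha\ln(1+x_0/\varrho)/(t\ln^2t)$.
The exponent $\theta/\alpha$ of the survival function can be anticipated from \eqref{survival} and the ordinary tails studied in \cite{Hamana,Kasahara}.
The derivation above gives the PDF itself, and treats certain and uncertain absorption together.

\section{Superdiffusion in an arbitrary potential}
We now drop the assumption of regular variation and consider the mean FPT for $0<\alpha<1$.
The mean is infinite unless absorption is certain, so we assume from here on that it is.
Define
\begin{equation}
\sigma(x)=\frac{s(x)}{s(x_0)},\qquad G(x)=\int_0^xs(\min(y,x_0))\,e^{-U(y)}\,dy.
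\end{equation}
For $x\ge x_0$, $G(x)$ is the ordinary mean FPT with a reflecting wall placed at $x$.
Let $g(v)=0$ for $v<1$ and $g(\sigma(x))=G(x)$ for $x\ge x_0$.
If $L<\infty$, let $g(v)=G(L)$ for $v>\sigma(L)$.
We will compare the mean FPT with the explicit integral
\begin{equation}\label{J}
\mathcal J=\int_1^\infty g(v)^\alpha v^{\alpha-2}\,dv.
\end{equation}

Let $u(x)$ be the value of $\langle e^{-\lambda\tau}\rangle$ for a start at $x$, and put $w=1-u(x_0)$ and $z=w/\lambda$.
As $\lambda$ increases from $0$ to $\infty$, $w$ increases from $0$ to $1$, while $z=\int_0^\infty e^{-\lambda t}P\{\tau>t\}\,dt$ decreases from $\langle\tau\rangle$ to $0$.
We may therefore regard $\lambda$ as a function of either one.
Inserting $\tau^\alpha=\frac{\alpha}{\Gamma(1-\alpha)}\int_0^\infty(1-e^{-\lambda\tau})\lambda^{-1-\alpha}d\lambda$ into \eqref{moments} gives $D_\alpha\langle T\rangle=\mathcal I\sin(\pi\alpha)/(\pi\alpha)$.
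With $\kappa=1-\alpha$, exchanging the order of integration gives three forms of $\mathcal I$:
\begin{equation}\label{I}
\mathcal I=\alpha\int_0^\infty w\lambda^{-1-\alpha}\,d\lambda
=\int_0^1\lambda^{-\alpha}\,dw
=\frac\alpha\kappa\int_0^{\langle\tau\rangle}\lambda^\kappa\,dz.
\end{equation}

The flux $j=-e^{-U}u'$ is nonnegative and satisfies $j'=-\lambda e^{-U}u$.
It vanishes at $L$, either by reflection or because $\int j\,ds\le1$ while $s(\infty)=\infty$.
Hence $j(x)=\lambda\int_x^Lue^{-U}dy$.
Since $w=\int_0^{x_0}j\,ds$, we obtain
\begin{equation}\label{flux}
w=\lambda\int_0^Lu\,dG,\qquad
-\frac{du}{d\sigma}=w-\lambda\int_0^xu\,dG\quad\text{for }x\ge x_0.
\end{equation}
Because $0\le u\le1$, it follows that $(w-\lambda G)_+\le-du/d\sigma\le w$ for $x\ge x_0$, where the subscript denotes the positive part.

The upper bound on the slope gives $u\ge(1-w\sigma)_+$ for $x\ge x_0$, and $u\ge1-w$ for $x\le x_0$ by monotonicity.
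Substituting into the first equation of \eqref{flux} yields $w\ge\lambda\int(1-wv)_+\,dg(v)$, where the jump of $g$ at $v=1$ is included.
Integration by parts gives
\begin{equation}\label{first}
\frac1\lambda\ge\int_0^{1/w}g(v)\,dv.
\end{equation}
Integrating the lower bound on the slope gives $1-w\ge\int_1^\infty(w-\lambda g)_+\,dv$.
If $L<\infty$, the range $v>\sigma(L)$ contributes nothing, because $w\le\lambda G(L)$.
Since $g=0$ on $(0,1)$, the last inequality reads $1\ge\int_0^\infty(w-\lambda g)_+\,dv$. Equivalently,
\begin{equation}\label{second}
\frac1\lambda\ge\int_0^zg^*(\zeta)\,d\zeta,
\end{equation}
where $g^*(\zeta)\in[1,\infty]$ is the length of the set $\{v>0:g(v)\le\zeta\}$.

We integrate these two estimates by the usual argument for Hardy's inequality \cite{HLP}.
Write $\int_0^rg=r\int_0^1g(ry)\,dy$ and apply Jensen's inequality with the probability density $\alpha^{-1}y^{1/\alpha-1}$ on $(0,1)$:
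\begin{equation}
\left(\int_0^rg\right)^\alpha\ge\alpha^\alpha\int_0^1r^\alpha y^{\alpha-1}g(ry)^\alpha\,\frac{y^{1/\alpha-1}}{\alpha}\,dy.
\end{equation}
We also have $\int_0^\infty r^{\alpha-2}g(ry)^\alpha dr=y^{1-\alpha}\mathcal J$.
Setting $r=1/w$ in \eqref{I} and using \eqref{first}, we find
\begin{equation}
\mathcal I\ge\int_0^\infty\left(\int_0^rg\right)^\alpha\frac{dr}{r^2}\ge\alpha^\alpha\mathcal J.
\end{equation}
Similarly, the convexity of $x^{-\kappa}$ and the density $\kappa^{-1}y^{1/\kappa-1}$ give
\begin{equation}
\left(\int_0^zg^*\right)^{-\kappa}\le\kappa^{-\kappa}\int_0^1z^{-\kappa}y^{1-\kappa}g^*(zy)^{-\kappa}\,\frac{y^{1/\kappa-1}}{\kappa}\,dy.
\end{equation}
Integrating over $z>0$ and using \eqref{I} and \eqref{second}, we find
\begin{equation}
\mathcal I\le\kappa^{-\kappa}\,\frac\alpha\kappa\int_0^\infty[\zeta g^*(\zeta)]^{-\kappa}\,d\zeta=\kappa^{-\kappa}\mathcal J.
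\end{equation}
The equality follows by inserting $g^\alpha=\int_0^g\alpha\zeta^{\alpha-1}d\zeta$ into \eqref{J} and integrating over $v$ first.
We have shown that, for every potential, every $x_0$ and every $0<\alpha<1$,
\begin{equation}\label{bounds}
\alpha^\alpha\,\frac{\sin\pi\alpha}{\pi\alpha}\,\mathcal J\le D_\alpha\langle T\rangle\le(1-\alpha)^{\alpha-1}\,\frac{\sin\pi\alpha}{\pi\alpha}\,\mathcal J.
\end{equation}
The factors $\alpha^\alpha$ and $(1-\alpha)^{\alpha-1}$ lie between $e^{-1/e}>0.69$ and $e^{1/e}<1.45$, and both tend to $1$ as $\alpha\to0$ or $\alpha\to1$.
Thus \eqref{bounds} is a fractional counterpart of the classical quadrature $\langle\tau\rangle=G(L)$, and it requires no eigenfunctions.

On the half-line, $G(x)/m(x)$ lies between two positive constants for $x\ge x_0$. Therefore
\begin{equation}\label{test}
\langle T\rangle<\infty\quad\text{if and only if}\quad\int_{x_0}^\infty m^\alpha s^{\alpha-2}\,ds<\infty.
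\end{equation}
The integral converges if $(sm)^{\alpha'}\le s$ at large $x$ for some $\alpha'>\alpha$.
Conversely, its part beyond $x$ is at least $m(x)^\alpha s(x)^{\alpha-1}/(1-\alpha)$, so convergence forces $(sm)^\alpha/s\to0$.
The mean is therefore finite for $\alpha<\alpha_c$ and infinite for $\alpha>\alpha_c$, where
\begin{equation}\label{critical}
\alpha_c=\liminf_{x\to\infty}\frac{\ln s(x)}{\ln[s(x)m(x)]}.
\end{equation}
For $V=0$ this is the value $1/2$ found in \cite{Source}. For $L<\infty$ we set $\alpha_c=1$.

The estimates \eqref{first} and \eqref{second} are of the type developed by Kac and Krein for vibrating strings \cite{KotaniWatanabe}, and \eqref{test} is an analogue of the integral criteria for the growth of their spectral functions \cite{Kotani}.
What \eqref{bounds} adds is the size of the mean, uniformly in the potential and the starting point.

\section{Optimal space-fractional exponent}
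The dimensions of $D_\alpha$ depend on $\alpha$, so comparing exponents requires a reference length $\ell$ and a reference time $t_0$.
We set $D_\alpha=\ell^{2\alpha}/t_0$. The comparison at fixed $D_\alpha$ in \cite{Source} is the case $\ell=1$.
Assuming $\alpha_c>0$, \eqref{moments} shows that we must minimize
\begin{equation}\label{Q}
Q(\alpha)=\ln\frac{\langle T\rangle}{t_0}=F(\alpha)-2\alpha\ln\ell,\qquad F=\ln M.
\end{equation}
We include the limiting value $\alpha=0$, where $Q=0$.

The function $F$ is known to be concave when the PDF $f$ of $\tau$ is log-concave \cite{KPB}, and it is convex when $f$ is a mixture of exponentials.
In general, \eqref{factor} has a factor of each kind and $F$ is neither.
We control it by counting sign changes, following the ideas of \cite{KPB,Jedidi}.

Extend all PDFs by zero to $t\le0$.
Call a PDF $f$ \emph{admissible} if, for all $B,c>0$, there are no four increasing times at which $f(t)-Be^{-ct}$ has the strict signs $(+,-,+,-)$.
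The PDF $f_0$ in \eqref{factor} is admissible.
Indeed, it is log-convex on $t>0$, so the positive times at which $f_0(t)<Be^{-ct}$ form an interval, and the pattern cannot begin at $t\le0$.

Adding an independent exponential variable of rate $\mu$ preserves admissibility.
To see this, write the new PDF as $\tilde f(t)=\mu e^{-\mu t}\int_{-\infty}^te^{\mu v}f(v)\,dv$.
If $c\ge\mu$, then $e^{ct}\tilde f(t)$ is nondecreasing and the pattern is impossible.
If $c<\mu$, then
\begin{equation}
\tilde f(t)-Be^{-ct}=\mu e^{-\mu t}\int_{-\infty}^te^{\mu v}\left[f(v)-B\left(1-\frac c\mu\right)e^{-cv}\right]dv.
\end{equation}
Suppose that the left side had the signs $(+,-,+,-)$ at $t_1<t_2<t_3<t_4$.
The integrals over $(-\infty,t_1)$, $(t_1,t_2)$, $(t_2,t_3)$ and $(t_3,t_4)$ would then have these signs.
The bracket would take the same signs at four increasing times, contradicting the admissibility of $f$.

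By induction, the PDF $f_n$ of \eqref{factor} truncated after $n$ exponentials is admissible.
Since $f_1$ is bounded and continuous on $\mathbb R$, dominated convergence gives
\begin{equation}
f_n(t)=\left\langle f_1\Big(t-\sum_{i=2}^nE_i/\lambda_i(x_0)\Big)\right\rangle\to f(t)
\end{equation}
for every $t$.
The limit $f$ is bounded and continuous, with $f(0)=0$.
Finitely many strict inequalities for $f$ would also hold for $f_n$ with $n$ large, so the PDF of $\tau$ is admissible.

As $f$ is bounded, $F$ is analytic on $(-1,a_c)$, where $a_c=\sup\{a:\langle\tau^a\rangle<\infty\}$ and $\alpha_c=\min(a_c,1)$.
Suppose that $F''(a)=0$ at some point of this interval.
Choose $B$ and $c$ so that $a'\mapsto\ln B-(1+a')\ln c$ is the tangent line to $F$ at $a$, and put $\Delta(t)=f(t)-Be^{-ct}$.
As $a'\to a$,
\begin{equation}
\begin{split}
\int_0^\infty t^{a'}\Delta(t)\,dt&=\Gamma(1+a')\left[M(a')-Bc^{-1-a'}\right]\\
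&=\tfrac16\Gamma(1+a)M(a)F'''(a)(a'-a)^3+O\big((a'-a)^4\big).
\end{split}
\end{equation}
Differentiating with respect to $a'$ gives
\begin{equation}\label{orth}
\int_0^\infty t^a(\ln t)^n\Delta(t)\,dt=
\begin{cases}
0,&n=0,1,2,\\
\Gamma(1+a)M(a)F'''(a),&n=3.
\end{cases}
\end{equation}
Now $\Delta$ is continuous and is negative near $t=0$.
By admissibility it changes sign $N\le3$ times, say at $t_1<\dots<t_N$.
The function $(-1)^{N+1}\Delta(t)\prod_{i=1}^N(\ln t-\ln t_i)$ is then nonnegative and not identically zero, so its integral against $t^a$ is positive.
By \eqref{orth}, this is impossible for $N\le2$, and for $N=3$ it says that $F'''(a)>0$.
We conclude that, for every potential and every starting point,
\begin{equation}\label{main}
F''(a)=0\quad\Longrightarrow\quad F'''(a)>0,\qquad-1<a<a_c.
\end{equation}

Every zero of $F''$ is thus a simple upward crossing, so there is at most one.
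Consequently, there is an $\alpha_0\in[0,\alpha_c]$ such that $\ln\langle T\rangle$ is strictly concave on $(0,\alpha_0)$ and strictly convex on $(\alpha_0,\alpha_c)$.
In particular, the mean FPT has at most one local minimum with $\alpha>0$.
With $\gamma$ denoting Euler's constant,
\begin{equation}\label{derivs}
F'(0)=\langle\ln\tau\rangle+\gamma,\qquad F''(0)=\operatorname{Var}(\ln\tau)-\frac{\pi^2}6,
\end{equation}
and \eqref{main} shows that $\alpha_0=0$ if and only if $\operatorname{Var}(\ln\tau)\ge\pi^2/6$.

These facts solve the optimization problem.
The function $Q$ is continuous on $[0,\alpha_c]$, possibly with the value $+\infty$ at $\alpha_c$, and is infinite on $(\alpha_c,1]$, so it attains its minimum.
Let $\alpha^*$ be its smallest minimizer and define the threshold $\ell_c$ by
\begin{equation}\label{threshold}
2\ln\ell_c=\inf_{0<\alpha\le1}\frac{F(\alpha)}\alpha.
\end{equation}
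If $\ell<\ell_c$, then $Q>0$ on $(0,1]$ and the only minimizer is $\alpha^*=0$.
If $\ell>\ell_c$, then the minimum is negative.
It cannot be attained in the concave region, so it is attained at exactly one point, which lies in $[\alpha_0,\alpha_c]$.
When $2\ln\ell<F'(\alpha_c^-)$, this point is the unique solution of
\begin{equation}\label{optimum}
F'(\alpha^*)=2\ln\ell,\qquad\alpha_0<\alpha^*<\alpha_c,
\end{equation}
and otherwise it is $\alpha_c$.

The nature of the threshold is decided by one number.
If $\operatorname{Var}(\ln\tau)\ge\pi^2/6$, then $F$ is strictly convex and the infimum in \eqref{threshold} is $F'(0)$, so that
\begin{equation}\label{continuous}
\ell_c=\exp\left(\frac{\langle\ln\tau\rangle+\gamma}2\right).
\end{equation}
By \eqref{optimum}, $\alpha^*$ then rises continuously from zero as $\ell$ passes $\ell_c$.
If $\operatorname{Var}(\ln\tau)<\pi^2/6$, then $\alpha^*\ge\alpha_0>0$ for all $\ell>\ell_c$, so the optimal exponent jumps.
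The same analysis covers the higher moments, because \eqref{moments} gives $\langle T^\nu\rangle=\Gamma(1+\nu)t_0^\nu e^{Q(\nu\alpha)}$.
Whenever $0<\alpha^*<\alpha_c$, the moment of order $\nu\ge1$ is minimized at $\alpha^*/\nu$.

Finally, we show that $\alpha^*$ cannot increase with $x_0$, using the path exchange of Karlin and McGregor \cite{KarlinMcGregor}.
Run independent ordinary diffusions from $x_0<\tilde x_0$, with absorption times $\tau$ and $\tilde\tau$, and fix $t<t'$.
On the event $\{t<\tilde\tau\le t'<\tau\}$, the two paths meet before either is absorbed.
Exchanging them after their first meeting preserves the joint law and maps this event into $\{t<\tau\le t'<\tilde\tau\}$.
Adding the probability that both times exceed $t'$, we obtain
\begin{equation}
P\{\tau>t'\}P\{\tilde\tau>t\}\le P\{\tau>t\}P\{\tilde\tau>t'\}.
\end{equation}
The ratio $P\{\tilde\tau>t\}/P\{\tau>t\}$ is therefore nondecreasing in $t$ and at least $1$.
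For $a>0$, the quotient $\tilde M(a)/M(a)$ is the average of this ratio under the weight proportional to $t^{a-1}P\{\tau>t\}$.
Increasing $a$ multiplies the weight by an increasing function of $t$, so $\tilde Q-Q$ is nondecreasing wherever $\tilde Q$ is finite.
If we had $\tilde\alpha^*>\alpha^*$, then
\begin{equation}
\tilde Q(\alpha^*)-\tilde Q(\tilde\alpha^*)\le Q(\alpha^*)-Q(\tilde\alpha^*)\le0,
\end{equation}
and $\tilde\alpha^*$ would not be the smallest minimizer of $\tilde Q$.
Hence a more distant target never favors a larger exponent, whatever the potential.

\section{Superdiffusion with specific forces and boundaries}
For $V=0$ on the half-line, the mean found in \cite{Source} can be written as
\begin{equation}
M(\alpha)=\left(\frac{x_0^2}4\right)^\alpha\frac{\Gamma(1/2-\alpha)}{\sqrt\pi\,\Gamma(1+\alpha)}.
\end{equation}
Here $F'(0)=2\ln x_0+2\gamma$, $F''(0)=\pi^2/3$, and $F'$ diverges at $\alpha_c=1/2$.
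The nontrivial optimum observed in \cite{Source} is therefore unique, and it exists if and only if
\begin{equation}
x_0<e^{-\gamma}\ell\approx0.561\,\ell.
\end{equation}
Close to this threshold, $\alpha^*\sim(6/\pi^2)\ln(e^{-\gamma}\ell/x_0)$.

For a constant force toward the boundary, $U=\omega x$ with $\omega>0$, the PDF of $\tau$ is $x_0(4\pi t^3)^{-1/2}e^{-(x_0-\omega t)^2/(4t)}$.
Its moments give
\begin{equation}
M(a)=\left(\frac{x_0}\omega\right)^a\frac{K_{a-1/2}(\omega x_0/2)}{K_{1/2}(\omega x_0/2)\,\Gamma(1+a)}.
\end{equation}
The small- and large-argument forms of the Bessel functions show that $\operatorname{Var}(\ln\tau)$ tends to $\pi^2/2$ as $\omega x_0\to0$ and to $0$ as $\omega x_0\to\infty$.
The optimal exponent thus emerges continuously under a weak force and with a jump under a strong one.

With absorbing boundaries at both $0$ and $L$, our results for the mean hold for any starting point, provided that $V(x)=V(L-x)$.
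The distance to the nearer boundary is then a diffusion on $[0,L/2]$ that is reflected at $L/2$.
For a start at the center, $\tau$ is a sum of independent exponentials \cite{Kent}.
Its PDF is then log-concave and $F$ is concave \cite{KPB}, so $\alpha^*$ jumps directly from $0$ to $1$ at $\ell_c^2=\langle\tau\rangle$.
For the free interval of \cite{Source}, this threshold is $\ell_c=L/\sqrt8$.

Uniqueness does not follow from \eqref{moments} alone.
Suppose that $\tau$ took the values $\delta$, $1$ and $1/\delta$ with probabilities proportional to $\delta^{-1/4}$, $1$ and $\delta^{3/4}$. Then
\begin{equation}
M(a)\propto\frac{\delta^{a-1/4}+1+\delta^{3/4-a}}{\Gamma(1+a)}.
\end{equation}
As $\delta\to0$, the numerator tends to $1$ on $(1/4,3/4)$ and diverges outside $[1/4,3/4]$.
Since $1/\Gamma(1+a)$ has a strict maximum near $a=0.46$, the mean for $\ell=1$ would have at least two interior local minima for small $\delta$.
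It is the structure \eqref{factor} of one-dimensional diffusion that excludes this behavior.

\section{Conclusion}
We have extended the force-free FPT results of \cite{Source} to the space-fractional spectral Fokker-Planck equation with a potential.
The long-time PDF is given by \eqref{tail} whenever $e^{\beta V}$ is regularly varying.
For every smooth potential, the mean FPT is fixed to within a factor of $1.45$ by \eqref{bounds}, and \eqref{test} is necessary and sufficient for it to be finite when absorption is certain.

The dependence on the exponent has the same shape in every potential.
The logarithm of the mean FPT has at most one inflection point, where it passes from concave to convex.
The optimal exponent is therefore unique away from one threshold and does not increase with the distance to the target.
Comparing the variance of the logarithm of the ordinary FPT with $\pi^2/6$ decides whether it appears continuously or abruptly.

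Our proofs use a fixed starting point and a problem that reduces to one dimension with one absorbing end.
They do not cover random initial positions, asymmetric potentials between two absorbing boundaries, or targets without radial symmetry.

\end{document}
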